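\documentclass[a4paper,english,twocolumn,aps]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}

\title{Chaos at the onset of zero Prandtl number convection in a fixed cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that zero Prandtl number Rayleigh-B\'enard convection between free-slip plates has chaotic solutions as soon as it sets in. For each member of an open set of periodic cells, the untruncated equations have a topological horseshoe at every reduced Rayleigh number $r$ in an interval $1<r<r_0$. The chaotic flows consist of slowly growing rolls interrupted by bursts, and the bursts reverse the rolls in any prescribed order. The amplitude stays finite as $r\to1$, while the time between bursts grows as $1/(r-1)$. The proof uses no numerical computation.
\end{abstract}

\maketitle

Buoyancy drives the flows in stellar envelopes, planetary cores and heated layers of liquid metal. The basic model for such flows is Rayleigh-B\'enard convection (RBC), whose behaviour is set by the Rayleigh number $R$ and the Prandtl number $P$~\cite{cross}. All three examples have small $P$. In ordinary fluids convection begins as steady rolls, and chaos needs a further increase of $R$. Simulations suggest that this gap closes in the limit of zero Prandtl number (zero-P)~\cite{pal09,pal10}.

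A simulation samples finitely many values of $R$, and a Galerkin model discards modes without controlling them. Neither can establish that chaos extends all the way down to the threshold. In this letter we establish it analytically. We choose periodic cells in which three further modes are only weakly damped at the threshold. The equations then reduce exactly to four ordinary differential equations, whose orbits we follow through a whole cycle of growth and collapse.

We measure lengths in units of $d/\pi$, where $d$ is the depth of the layer, and use the corresponding viscous time. The zero-P equations~\cite{spiegel} for the velocity ${\bf v}$, the pressure $\Pi$ and the temperature deviation $\theta$ are
\begin{align}
\partial_t{\bf v}+({\bf v}\cdot\nabla){\bf v}&=-\nabla\Pi+\nabla^2{\bf v}+\pi^{-4}R\,\theta\,\hat{\bf e}_3,\label{motion}\\
\nabla^2\theta&=-v_3,\qquad \nabla\cdot{\bf v}=0.\label{heat}
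\end{align}
The plates at $z=0,\pi$ are free-slip and perfectly conducting. The fields are periodic over a horizontal parallelogram, which we call the cell, and the mean horizontal velocity is zero. The linear operator is self-adjoint. Its normalized roll modes, with horizontal wavevector ${\bf k}$ and $K=|{\bf k}|^2$, are
\begin{equation}
{\bf e}_{\bf k}=\sqrt{\frac{2K}{1+K}}\left(\frac{i{\bf k}}{K}\cos z+\hat{\bf e}_3\sin z\right)e^{i{\bf k}\cdot{\bf x}}.\label{mode}
\end{equation}
They grow at the rate $\mu=(1+K)[R/R(K)-1]$, where $R(K)=\pi^4(1+K)^3/K$. The critical Rayleigh number $R_c$ is the minimum of $R(K)$ over the wavevectors of the cell, and $r=R/R_c$. For $r<1$ the energy inequality shows that all motion decays.

A superposition of modes with the same $K$ has the form ${\bf v}=K^{-1}\nabla\Psi\cos z+\hat{\bf e}_3\Psi\sin z$ with $\Psi=\Psi(x,y)$. Subtracting the gradient of $(|\nabla\Psi|^2\cos^2z-K\Psi^2\sin^2z)/2K^2$ gives
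\begin{equation}
({\bf v}\cdot\nabla){\bf v}=\frac{1+K}{2K^2}\left(|\nabla\Psi|^2+K\Psi^2\right)\sin2z\,\hat{\bf e}_3+\text{grad}.\label{adv}
\end{equation}
For a single roll the bracket is constant. Straight rolls are therefore exact solutions. The critical roll is steady at any amplitude for $r=1$, and it grows exponentially for $r>1$.

Busse~\cite{busse} and Thual~\cite{thual} showed that three-dimensional motion can halt this growth. Few-mode models describe the process as a succession of bursts~\cite{kumar}, and irregular flow reversals appear in direct simulations~\cite{mannattil}. Pal et al.~\cite{pal09} combined simulations of a square cell with a 13-mode model. They traced pitchfork, Hopf and homoclinic bifurcations that end in chaos for $1<r\lesssim1.005$. A 27-mode model later revealed further chaotic attractors near the onset~\cite{pal10}. All this evidence for chaos is numerical. Chaos has been proved for a truncated convection model~\cite{bkz,nguyen}, for the Boussinesq equations with adjustable heat sources~\cite{vakulenko}, and, with computer assistance, for forced Navier-Stokes flow~\cite{cadiot}. None of these proofs concerns the limit $r\to1$ in a given cell. Our result is the following.

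\emph{There is a nonempty open set of cells, each of which has constants $r_0>1$ and $0<c_0<C_0$ with this property. Let $1<r<r_0$, and let $(S_n)_{n\in\mathbb Z}$ be any sequence of signs. Then Eqs.~(\ref{motion})--(\ref{heat}) have a solution, defined for all time, that bursts at times $t_n$ with
\begin{equation}
\frac{c_0}{r-1}\le t_{n+1}-t_n\le\frac{C_0}{r-1},\label{times}
\end{equation}
and whose critical roll mode has the sign $S_n$ at $t_n$. Its rms velocity always lies between $c_0$ and $C_0$. Periodic sequences are realized by periodic solutions, and the topological entropy is at least $(r-1)\ln2/C_0$.}

We first construct the cells. Their wavevectors are generated by $(0,q)$ and $(k,q/2+q\tau)$, so they include the row
\[
{\bf k}_j=(k,\,q(j+\tau)),\qquad j\in\mathbb Z+\tfrac12 .
\]
We take $q=2^{-1/2}/(M+\frac12)$ with $M$ a large integer. At the \emph{reference point} we set $\tau=0$, and we choose $k$ and $R$ so that the four modes $j=\pm\frac12,\pm\frac32$ are marginal. This means $R=R(K_-)=R(K_+)$, with $K_-=k^2+q^2/4$ and $K_+=k^2+9q^2/4$. Since $R(K)$ is strictly convex with its minimum at $K=\frac12$, we get $K_\pm=\frac12\pm q^2+O(q^4)$.

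No other wavevector, apart from the negatives of these four, has $K$ in $[K_-,K_+]$. Indeed, the row $(0,mq)$ has $|K-\frac12|\ge Mq^2$, and the rows with first component $\pm2k,\pm3k,\dots$ have $K\ge4k^2$. Higher vertical modes and vertical vorticity modes are damped.

Let $\mu_j$ be the growth rates, and let $\mu'_\pm$ denote $\partial\mu/\partial K$ at $K_\pm$. We have $\mu'_+<0<\mu'_-$, $\mu'_+/\mu'_-=-1+O(q^2)$ and $\partial\mu/\partial R>0$. To first order in the deviation from the reference point,
\[
\mu_{1/2}-\mu_{-1/2}=2q^2\tau\mu'_-,\qquad \mu_{3/2}-\mu_{-3/2}=6q^2\tau\mu'_+ .
\]
Hence $(\mu_{3/2},\mu_{1/2},\mu_{-1/2})$ are local coordinates in place of $(k,\tau,R)$. We set them equal to $(0,-\lambda\gamma,-\gamma)$, with $\lambda=7/2$ and $\gamma>0$ small. Then $\mu_{-3/2}=-\Omega\gamma+O(\gamma^2)$ with $\Omega=15/2+O(q^2)$. This defines a cell whose critical roll is $j=\frac32$.

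Our open set consists of the cells whose parameters $(k,q,\tau)$ lie within $\gamma^2$ of these values. In any of them the supercriticality is measured by
\[
\varepsilon=\mu_{3/2}/\gamma=(1+|{\bf k}_{3/2}|^2)(r-1)/\gamma .
\]
We shall first fix $q$ small, and then take $\gamma$ and $\varepsilon$ small independently of each other. Table~\ref{tab} lists the four modes.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Mode & $j$ & Rate at ${\bf v}=0$ & Rate on a roll $Z$\\
\hline\hline
$Z$ & $3/2$ & $\varepsilon$ & $\varepsilon$\\
\hline
$Y$ & $1/2$ & $-7/2$ & $\sigma_Y=-7/2+2Z^2$\\
\hline
$X$ & $-1/2$ & $-1$ & $\sigma_X=-1+Z^2/2$\\
\hline
$W$ & $-3/2$ & $-15/2$ & $\sigma_W=-15/2$\\
\hline
\end{tabular}
\end{center}
\caption{The four scaled amplitudes and their leading-order growth rates in units of $\gamma$. The last column follows from Eqs.~(\ref{model}).}
\label{tab}
\end{table}

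For the reduction we use the centre manifold theorem in Hilbert spaces, with parameters and symmetry~\cite{haragus}. It covers equations $\dot{\bf v}=L{\bf v}+{\cal N}({\bf v},{\bf p})$ in which $L$ is self-adjoint and zero is an isolated eigenvalue of finite multiplicity. The map ${\cal N}$ must be smooth on the domain of $L$, with ${\cal N}(0,{\bf p})=0$ and $D_{\bf v}{\cal N}(0,0)=0$. The theorem gives an equivariant, locally invariant graph over $\ker L$, of any finite smoothness, that contains all solutions which stay small for all time.

To apply it we expand ${\bf v}$ in the orthonormal eigenmodes of the cell, and let ${\bf p}$ be the deviation of $(k,q,\tau,R)$ from the reference point. In these coordinates the linear part is diagonal, and the right-hand side is a smooth map from $H^2$ to $L^2$. We obtain exact equations for the four amplitudes $A_j$ of the modes ${\bf e}_{{\bf k}_j}$. They are odd in $A$ by translation symmetry. The half-turn about the vertical axis acts as $A_j\to A_j^*$, so real amplitudes form an invariant subspace, to which we shall restrict.

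The cubic terms at the reference point arise from the second-order flow. This flow has vertical wavenumber 0 or 2, and horizontal wavevector $\pm({\bf k}_j+{\bf k}_l)$ or ${\bf k}_j-{\bf k}_l$. Its forcing vanishes for ${\bf k}_j={\bf k}_l$ by Eq.~(\ref{adv}), so the forcing is $O(q)$. Components damped at a rate of order one thus contribute $O(q)$.

The only other component is the mean flow $U=\sum_mU_me^{imqy}$ along $\hat{\bf e}_1$, whose importance for free-slip plates is well known~\cite{meanflow}. It obeys $\partial_y^2U=\partial_y\overline{v_1v_2}$, where the bar averages over $x$ and $z$. By Eq.~(\ref{mode}), the $m$th Fourier coefficient of $\overline{v_1v_2}$ is $\frac43kq\sum_l(2l+m)A_{l+m}A_l^*$ to leading order. Advection by $U$ adds $-ik\sum_mU_mA_{j-m}$ to $\dot A_j$. Since $k^2\to\frac12$, the cubic part of $\dot A_j$ is
\begin{equation}
-\frac23\sum_{m\ne0}\frac{A_{j-m}}{m}\sum_l(2l+m)A_{l+m}A_l^*+O(q|A|^3).\label{cubic}
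\end{equation}

One coefficient that vanishes in this approximation will cause the reversals. It multiplies $A_{1/2}^2A_{-1/2}^*$ in $\dot A_{3/2}$. The modes $j=\pm\frac12$ have the same $K$, so Eq.~(\ref{adv}) applies to them exactly. They drive no mean flow, and to leading order they exert the vertical force $-4A_{1/2}A_{-1/2}^*\sin2z\,e^{iqy}$. The solenoidal projection multiplies the vertical component by $q^2/(q^2+4)$, and the damping rate tends to 4. The response is therefore $-\frac14q^2A_{1/2}A_{-1/2}^*\,{\bf s}$, with
\[
{\bf s}=(0,\;2iq^{-1}\cos2z,\;\sin2z)\,e^{iqy}.
\]
For $q\to0$ we have
\[
{\bf e}_{{\bf k}_j}\simeq\sqrt{2/3}\,(i\sqrt2\cos z,\;2ijq\cos z,\;\sin z)\,e^{i{\bf k}_j\cdot{\bf x}} .
\]
The projections of $({\bf s}\cdot\nabla){\bf e}_{{\bf k}_{1/2}}$ and $({\bf e}_{{\bf k}_{1/2}}\cdot\nabla){\bf s}$ on ${\bf e}_{{\bf k}_{3/2}}$ then tend to the vertical averages
\begin{align*}
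\tfrac23\langle\sin^2z-2\cos^2z\rangle&=-\tfrac13,\\
\tfrac23\langle2\sin^2z\cos2z-6\sin^22z\rangle&=-\tfrac73 .
\end{align*}
The product of the mode $j=\frac12$ with itself is a gradient and adds nothing. So the coefficient is $-\frac23q^2[1+o(1)]$. By reflection in $y$, the same coefficient multiplies $A_{-1/2}^2A_{1/2}^*$ in $\dot A_{-3/2}$.

We now write $(A_{3/2},A_{1/2},A_{-1/2},A_{-3/2})=\sqrt{3\gamma/2}\,(Z,Y,X,W)$ and use $\gamma t$ as time. For fixed $q$, the exact reduced equations differ by $O(\gamma+\varepsilon)$, in $C^2$ on any fixed ball, from the \emph{model}
\begin{equation}
\begin{aligned}
\dot Z={}&-aZ+\beta XYW+\eta XY^2,\\
\dot W={}&-bW+\beta XYZ+\eta X^2Y,\\
\dot Y={}&(-\lambda+2Z^2-2XZ+\tfrac12W^2)Y\\
&+(2X-\tfrac52Z)XW,\\
\dot X={}&(-1+2W^2-2YW+\tfrac12Z^2)X\\
&+(2Y-\tfrac52W)YZ .
\end{aligned}\label{model}
\end{equation}
Here $a=2Y^2+\frac12X^2$, $b=\Omega+2X^2+\frac12Y^2$, $\beta=\frac52$, and
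\[
\eta=-q^2[1+o(1)]<0 .
\]
The model is understood to carry the exact cubic coefficients. They differ from those displayed by $O(q)$, and this includes undisplayed terms $O(q)A_jA_l^2$ with $l\ne j$. In the first two equations we absorb these corrections in $a$, $b$ and $\beta$. Translation symmetry allows no other monomials except $A_j^3$, whose coefficient is zero by Eq.~(\ref{adv}). With
\[
u_1=2(YZ-XW),\qquad u_2=\tfrac12(XZ-YW),
\]
the cubic terms at $q=0$ take the form
\begin{equation}
\begin{aligned}
\dot Z&=-u_1Y-u_2X, &\dot Y&=u_1(Z-X)-u_2W,\\
\dot W&=u_1X+u_2Y, &\dot X&=u_1(Y-W)+u_2Z .
\end{aligned}\label{hom}
\end{equation}

The $Z$ axis is a line of fixed points of the model, with the transverse rates given in Table~\ref{tab}. At $Z=\sqrt N$ with $N$ large, the fastest rate is $\sigma_Y$. Let $\Gamma_N$ be the branch with $Y>0$ of the corresponding strong unstable manifold. We call this orbit a \emph{burst}. We shall show that it ends at a point $Z=H(N)$ of the axis, and that $H$ changes sign.

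Put $\ell=\ln(1/q)$ and let $\ell\le N\le2\ell^{40}$, so that $q$ times any power of $N$ is small. During the analysis of the burst, $o(1)$ refers to $q\to0$ uniformly in $N$, and $c,C$ are positive constants independent of $q$ and $N$. We write
\[
G=Z^2+W^2,\quad I=X^2+Y^2,\quad D=u_1^2+4u_2^2 .
\]

Three estimates hold along the whole burst. First, Eqs.~(\ref{hom}) conserve $G+I$, and each $O(q)$ correction to $\dot G+\dot I$ contains at least two of the factors $X,Y,W$. Hence
\begin{equation}
\dot G+\dot I=-[2+o(1)](X^2+\lambda Y^2+\Omega W^2).\label{energy}
\end{equation}
In particular $G+I\le N$ and $\int(I+W^2)\,dt\le N$. Second,
\begin{equation}
\begin{aligned}
\dot G&=-2\Omega W^2-D+o(1),\\
\dot I&=-2X^2-2\lambda Y^2+D+o(1),
\end{aligned}\label{GI}
\end{equation}
and $D\ge GI-4XYZW$ gives
\begin{equation}
D\ge I(|Z|-|W|)^2,\qquad D\ge G(|X|-|Y|)^2.\label{D}
\end{equation}
Third, we may read the first two of Eqs.~(\ref{model}) as a linear system for $(Z,W)$, forced by the $\eta$ terms, with $a,b,X,Y$ evaluated along the burst. Inequality~(\ref{D}) applies to its quadratic form. The term $O(q)Z^2$ in $b$ is absorbed by $\Omega$, and the other corrections integrate to $O(qN)$. The propagator from time $t'$ to time $t$ therefore has norm at most
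\begin{equation}
\Lambda(t,t')=2\exp\Big[-\tfrac12\int_{t'}^t(|X|-|Y|)^2dt\Big].\label{prop}
\end{equation}
The forcing contributes at most $Cq^2N^{3/2}$, so
\begin{equation}
\sqrt{G(t)}\le\Lambda(t,t')\sqrt{G(t')}+q.\label{Gbound}
\end{equation}
We follow the burst through four stages.

(i) \emph{Energy passes from $Z$ to $X$ and $Y$.} Divide the amplitudes by $\sqrt N$ and multiply time by $N$. As $q\to0$ the model tends to Eqs.~(\ref{hom}) on the sphere $G+I=1$. The limiting burst starts with $X\simeq\frac47Y^2$ and $W\simeq\frac5{12}XY$. It thus starts in the set
\[
{\cal K}=\{X,Y,Z,W>0,\quad XZ+YW<\tfrac34I\}.
\]
We claim that it stays there. In ${\cal K}$ we have $(2X-\frac52Z)X\ge-2Y^2$ and $(2Y-\frac52W)Y\ge-2X^2$. Each amplitude then has a logarithmic derivative bounded below, and none can vanish in finite time.

To treat the remaining face, put $(Y,X)=\sqrt I(\cos\phi,\sin\phi)$, $(Z,W)=\sqrt G(\cos\psi,\sin\psi)$, $g=\sqrt{GI}$, and
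\[
\xi_1=\cos(\phi+\psi),\quad \xi_2=\sin(\phi-\psi),\quad \xi_3=\sin(\phi+\psi).
\]
Then $u_1=2g\xi_1$, $u_2=g\xi_2/2$ and $|\xi_2|\le\xi_3$. The face is $\xi_3=3g/(4G)$. Using
\[
Z^2-W^2+Y^2-X^2=\xi_1\cos(\phi-\psi)+(G-I)\xi_2\xi_3,
\]
we find on this face
\begin{align*}
\frac{d}{dt}&\left(XZ+YW-\tfrac34I\right)\\
&=-\tfrac14u_1^2-3u_2^2+u_2(Z^2-W^2+Y^2-X^2)\\
&\le-g\left[g\left(\xi_1^2+\tfrac38\xi_2^2\right)-\tfrac12|\xi_1\xi_2|\right].
\end{align*}
If $g^2>\frac16$, the bracket is positive unless $\xi_1=\xi_2=0$. That is a fixed point, which cannot be reached in finite time. If $g^2\le\frac16$, then $\xi_3\le1$ gives $G\ge\frac9{25}$, and $G(1-G)\le\frac16$ forces $G>\frac34$. Thus $|\xi_2|\le\xi_3<g$ and $\xi_1^2\ge\frac56$, so the bracket is again positive. This proves the claim.

Since $\dot I=D$ for Eqs.~(\ref{hom}), every limit point of the orbit has $D=0$ and $I>0$. By Eq.~(\ref{D}), either $G=0$ there, or $X=Y$ and $Z=W\le\frac34X$. In both cases $G\le\frac9{16}I$. Strong unstable manifolds depend continuously on parameters. The actual burst therefore reaches a time, which we call $t=0$, when
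\begin{equation}
X,Y,Z,W\ge c\sqrt N,\qquad G<0.6\,I.\label{start}
\end{equation}

(ii) \emph{$G$ decays faster than $I$.} Let $T_1$ be the first time with $G=\delta^2$, where $\delta$ is a small constant chosen in stage (iii). Diagonalizing a $2\times2$ form gives
\[
2\Omega W^2+I(|Z|-|W|)^2\ge\left(\Omega-\Omega^2/2I\right)G .
\]
So Eqs.~(\ref{GI}) yield $\dot G\le-7.4\,G$ and $\dot I\ge-7.03\,I$ as long as $G\ge\delta^2$ and $I\ge400$. It follows that $G/I$ decreases and that $I\ge cG^{19/20}N^{1/20}$. Hence $I$ stays large up to $T_1$, and
\begin{equation}
I_1\equiv I(T_1)\ge cN^{1/20}.\label{I1}
\end{equation}

While $X,Y>0$, the amplitudes $Z$ and $W$ stay positive. For if $W=0$, then $Z\ge\delta$ and $\dot W=XY(\beta Z+\eta X)>0$, and the same argument applies to $Z$. Next suppose that $Y\le X/5$. Then $G<0.6I$ gives $Z<0.79X$, so the last term of $\dot Y$ is positive. Also $D\ge0.6\,GI$ and $GI\ge1$. Equations~(\ref{model}) and (\ref{GI}) now give
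\[
\frac{d}{dt}\ln\frac YX\ge-C\sqrt{GI},\qquad \frac{d}{dt}\sqrt{\frac GI}\le-\frac14\sqrt{GI}.
\]
Thus $\ln(Y/X)$ falls by at most $4C$ during any stay in this wedge. The wedge $X\le Y/5$ is treated in the same way. We conclude that $c_1\le Y/X\le1/c_1$ on $[0,T_1]$, with $c_1>0$ independent of $\delta$.

(iii) \emph{$X$ and $Y$ separate, and $G$ collapses.} Choose $T$ with $e^{-(\lambda-1)T}\le c_1/20$, and let $T_2=T_1+T$. On $[T_1,T_2]$, Eqs.~(\ref{GI}) give $G\le2\delta^2$ and $\int D\,dt\le2\delta^2$. By Eqs.~(\ref{hom}), the cubic terms of $\dot X$ and $\dot Y$ are at most $C\sqrt{DI_1}+o(1)$. So $X$ and $Y$ differ from their linear decay by at most $C\delta\sqrt{TI_1}$. We fix $\delta$ so small that this is a relative error below $10\%$. Then $X$ and $Y$ remain positive and of order $\sqrt{I_1}$, and $Y\le X/10$ at $T_2$.

Let $T_3=T_2+I_1^{-1/2}$. As long as $X$ and $Y$ stay close to their values at $T_2$, Eq.~(\ref{Gbound}) gives $\sqrt G\le Ce^{-cI_1(t-T_2)}+q$. The cubic terms of $\dot X$ and $\dot Y$ are $O(I_1\sqrt G)+o(1)$, and their integrals are bounded. Hence $X$ and $Y$ change only by factors $1+o(1)$ on $[T_2,T_3]$. One more use of Eq.~(\ref{Gbound}) gives
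\begin{equation}
\sqrt G\le I_1^{-2}\qquad\text{for all } t\ge T_3.\label{small}
\end{equation}

(iv) \emph{The orbit returns to the axis.} At $T_3$ the orbit lies in the region $0<Y\le X/5$, $|W|\le I_1^{-5/4}Y$. There Eq.~(\ref{small}) and $I\le2I_1$ imply
\begin{equation}
\dot X/X=-1+o(1),\qquad \dot Y/Y=-\lambda+o(1).\label{decay}
\end{equation}
The ratio $w=W/Y$ obeys $\dot w=-(b+\dot Y/Y)w+X(\beta Z+\eta X)$, so $d|w|/dt\le-3|w|+CI_1^{-3/2}$. The orbit therefore never leaves the region, and $X,Y,W$ decay exponentially. It follows that $Z$ has a limit $H(N)$ with $|H|\le I_1^{-2}$. The convergence is uniform in $N$ for fixed $q$, so $H$ is continuous.

We can now find the sign of $H$. From $t=0$ onward, split $(Z,W)$ into a free solution of the linear system and a forced solution with zero initial data. Call the limits of their first components $H_+$ and $-H_-$, so that $H=H_+-H_-$. The coupling $\beta XY$ is positive and $\eta$ is negative. Hence both components of the free solution are positive, and both components of the forced solution are negative.

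For the free part, $H_+\ge Z(0)\exp(-\int_0^\infty a\,dt)$. Note that
\[
2Y^2+\tfrac12X^2=\frac2\lambda(X^2+\lambda Y^2)-\frac1{14}X^2,
\]
and that $Y\le CX$ for all $t\ge0$. So Eq.~(\ref{energy}) gives $\int_0^\infty a\,dt\le\chi N$ with a constant $\chi<1/\lambda=2/7$. An upper bound on $H_+$ follows from Eqs.~(\ref{prop}), (\ref{I1}) and (\ref{decay}). Together,
\begin{equation}
e^{-\chi N}\le H_+\le2\sqrt N\exp(-cN^{1/20}).\label{Hplus}
\end{equation}

For the forced part,
\[
H_-\ge|\eta|\int_0^\infty XY^2\exp\Big(-\int_t^\infty a\,dt'\Big)dt .
\]
Consider the unit time interval that begins when $X$ falls to 1. By Eq.~(\ref{decay}), on this interval $X\ge c$, $Y\ge cN^{-2}$ and $\int_t^\infty a\,dt'\le C$. Hence
\begin{equation}
cq^2N^{-4}\le H_-\le Cq^2N^{3/2}.\label{Hminus}
\end{equation}
Choose $\kappa$ with $7<\kappa<2/\chi$, and set $N_1=\kappa\ell$ and $N_2=\ell^{40}$. At $N_1$ the free part dominates, since $H_+\ge q^{\chi\kappa}$. At $N_2$ the forced part dominates, since $H_+\le e^{-c\ell^2}$. For small $q$ we obtain
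\begin{equation}
H(N_1)\ge q^2,\qquad H(N_2)\le-q^2\ell^{-161}.\label{sign}
\end{equation}
A burst from $N_1$ preserves the sense of the roll, and a burst from $N_2$ reverses it.

Having described the bursts, we turn to the slow growth between them. For $\varepsilon>0$ a roll of small amplitude $h>0$ grows again. It survives beyond the point where $\sigma_Y$ becomes positive, because $Y$ has meanwhile become exponentially small. We shall verify that the next burst starts near $Z=E(h)>h$, where
\begin{equation}
\int_h^{E}\sigma_Y(Z)\,\frac{dZ}{Z}=0.\label{exit}
\end{equation}
This is the usual entry-exit relation~\cite{entry}. Return maps built from such slow and fast phases were used for a convection model by Hughes and Proctor~\cite{hughes}.

Equation~(\ref{exit}) reads $[1+O(q)](E^2-h^2)=\lambda\ln(E/h)$. Thus $E$ increases without bound as $h$ decreases to zero, and $E^2\le[7+o(1)]\ell$ for $q^2\ell^{-161}\le h\le1$. Define
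\[
\Phi(N)=E(|H(N)|)^2 .
\]
By Eq.~(\ref{sign}) and $\kappa>7$, both $\Phi(N_1)$ and $\Phi(N_2)$ are below $N_1-1$. Between them $H$ vanishes, and $\Phi$ tends to infinity at its zeros. So $[N_1,N_2]$ contains disjoint closed intervals $J_+$ and $J_-$, with $\pm H>0$ on $J_\pm$, each of which $\Phi$ maps onto $[N_1-1,N_2+1]$ with endpoints going to endpoints. This is a horseshoe for $\Phi$.

It remains to transfer the horseshoe to the exact reduced equations. We now fix $q$. From here on constants may depend on $q$, and $o(1)$ refers to $\gamma,\varepsilon\to0$.

Translations along the axis of the critical roll fix $Z$ and multiply the complex amplitudes $Y,X,W$ by $e^{i\alpha},e^{2i\alpha},e^{3i\alpha}$. Hence the $Z$ axis is exactly invariant, and the linearization about it is diagonal. The equations are also invariant under $(Y,W)\to-(Y,W)$ and under $(Z,X)\to-(Z,X)$. At $r=1$ the axis consists of the steady rolls. With $\varrho=|X|+|Y|+|W|$, the exact equations near the axis are therefore
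\begin{equation}
\begin{aligned}
\dot Z&=\varepsilon Z[1+O(\gamma)]+O(\varrho^2),\\
\dot X&=[\sigma_X+o(1)]X+O(\varrho^2),\\
\dot Y&=[\sigma_Y+o(1)]Y+O(\varrho|Y|+\varrho|W|),\\
\dot W&=[\sigma_W+o(1)]W+O(\varrho|Y|+\varrho|W|).
\end{aligned}\label{axis}
\end{equation}
For $Z^2\le2N_2$ we have $\sigma_W<\sigma_Y-3$ and $\sigma_X<\sigma_Y/4-\frac1{10}$. So if $Y_*$ is small, an orbit with $Z$ in this range can leave the region
\[
{\cal C}=\{0<Y\le Y_*,\quad |W|\le Y,\quad |X|\le Y^{1/4}\}
\]
only through $Y=Y_*$. In ${\cal C}$ the remainders in $\dot Z$ and $\dot Y/Y$ are $O(Y^{1/2})$ and $O(Y^{1/4})$. By stage (iv) and $\lambda<4$, every burst enters the interior of ${\cal C}$.

Consider an orbit in ${\cal C}$ that starts at $Y=Y_0$, with $|Z|$ near $|H(N)|$ for some $N\in J_\pm$. By symmetry we may take $Z=h>0$. First $Y$ falls exponentially to $\varepsilon^4$, in a time $O(|\ln\varepsilon|)$, while $Z$ changes by $O(Y_0^{1/2})+o(1)$. Call the new value $h'$. As long as $Y\le\varepsilon^4$, Eqs.~(\ref{axis}) give $\dot Z=\varepsilon Z[1+o(1)]$ and
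\[
\varepsilon\ln\frac{Y}{\varepsilon^4}=\int_{h'}^{Z}\sigma_Y\frac{dZ}{Z}+o(1).
\]
So $Y$ regains the value $\varepsilon^4$ at $Z=E(h')+o(1)$, after a time $\varepsilon^{-1}[\ln(E/h')+o(1)]$. Finally $Y$ rises exponentially to $Y_*$, in a time $O(|\ln\varepsilon|)$, while $Z$ changes by $O(Y_*^{1/2})+o(1)$.

The exit point lies within $o(1)$ of a burst, uniformly in the starting point. To see this, take any limit of exit points as $\gamma,\varepsilon\to0$. Its backward orbit under the model stays in ${\cal C}$ and approaches a point of the axis at distance $O(Y^{1/4})$. The rate of approach is at least $\sigma_Y/4$, which exceeds every eigenvalue there except $\sigma_Y$. This property characterizes the strong unstable manifold.

Near the axis the bursts form a $C^1$ surface tangent to the $(Z,Y)$ plane~\cite{fenichel}. It meets the section $Y=Y_*$ in a curve parametrized by $N$, on which $Z=\sqrt N+O(Y_*^2)$. As coordinates on the section we use $N$ and the displacement $\zeta\in\mathbb R^2$ of $(X,W)$ from this curve. Define the boxes
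\[
B_\pm=\{N\in J_\pm,\ \|\zeta\|_\infty\le\rho\}.
\]
We choose $Y_*$ so small that the error $O(Y_*^{1/2})$ changes $N$ by less than $\frac18$. Next we follow the bursts with $N\in J_\pm$ for a fixed time, until they are inside ${\cal C}$ and the error $O(Y_0^{1/2})$ changes $E^2$ by less than $\frac18$. Then we take $\rho$ small, and finally $\gamma$ and $\varepsilon$.

By continuous dependence, exact orbits from $B_\pm$ follow these bursts into ${\cal C}$. They leave it transversally through $Y=Y_*$, with $\pm Z>0$. Applying $(Z,X)\to-(Z,X)$ when $Z<0$, we obtain a continuous return map $(N,\zeta)\mapsto(N',\zeta')$ on $B_+\cup B_-$ with
\begin{equation}
|N'-\Phi(N)|\le\tfrac12,\qquad \|\zeta'\|_\infty\le\rho/2.\label{cover}
\end{equation}

The last step is the standard argument for covering relations~\cite{covering}. Let $(S_n)$ have period $p$. We seek points $(N_n,\zeta_n)\in B_{S_nS_{n+1}}$, $n\in\mathbb Z/p\mathbb Z$, such that
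\[
N_n'-N_{n+1}=0,\qquad \zeta_{n+1}-\zeta_n'=0 .
\]
By Eq.~(\ref{cover}), the first expression has opposite signs when $N_n$ is at the two ends of its interval. Each component of the second has opposite signs when the same component of $\zeta_{n+1}$ equals $\pm\rho$. The Poincar\'e-Miranda theorem therefore gives a solution. It contains an even number of reversals per period, so it is a periodic orbit of the reduced equations, and by symmetry we can arrange that its signs are $S_n$. An arbitrary sequence is a limit of periodic ones, and compactness of the boxes gives an orbit for it.

For small $\gamma$ these orbits remain in the domain of the centre manifold, so they are solutions of Eqs.~(\ref{motion})--(\ref{heat}). We fix such a $\gamma$. The construction then works for all sufficiently small $\varepsilon>0$, that is, for $1<r<r_0$. The return times are of order $1/(\gamma\varepsilon)$ in the original units, which is Eq.~(\ref{times}). The bursts with $N\in J_\pm$, together with their end points, form a compact set that avoids the origin, and $|Z|$ is bounded below in the slow phase. The velocity is thus bounded above and below independently of $r$. The boxes and their mirror images are disjoint compact sections, crossed only at the times $t_n$. All $2^n$ itineraries of length $n$ occur within a time $nC_0/(r-1)$, which gives the entropy bound and completes the proof.

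In conclusion, we have shown for the untruncated zero-P equations that the threshold of chaos can coincide with the threshold of convection. This holds for an open set of cells, with the cell held fixed as $r\to1$. It turns the chaos at onset reported by Pal et al.~\cite{pal09} into a theorem for these cells, and it gives the mechanism and the time scale. A mean flow drains the growing roll into its neighbours, and a weak secondary flow regenerates it with the opposite sign. Near the amplitude at which this regenerated roll cancels the remnant of the old one, the next burst is greatly delayed, and the return map folds.

Our cells are long parallelograms, and the argument gives no numerical values for their dimensions or for $r_0$. It does not cover the square cell of Ref.~\cite{pal09} or the bifurcations of squares found there. The horseshoe lies in the subspace of flows invariant under a half-turn, and we have not shown that it attracts. Whether a chaotic attractor persists down to $r=1$ in a fixed cell remains open.

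\begin{thebibliography}{99}
\bibitem{cross} M. C. Cross and P. C. Hohenberg, Rev. Mod. Phys. {\bf 65}, 851 (1993).
\bibitem{pal09} P. Pal, P. Wahi, M. K. Verma, S. Paul, K. Kumar, and P. K. Mishra, arXiv:0905.4265.
\bibitem{pal10} P. Pal, S. Paul, P. Wahi, and M. K. Verma, arXiv:1008.0752.
\bibitem{spiegel} E. A. Spiegel, J. Geophys. Res. {\bf 67}, 3063 (1962).
\bibitem{busse} F. H. Busse, J. Fluid Mech. {\bf 52}, 97 (1972).
\bibitem{thual} O. Thual, J. Fluid Mech. {\bf 240}, 229 (1992).
\bibitem{kumar} K. Kumar, S. Fauve, and O. Thual, J. Phys. II France {\bf 6}, 945 (1996); K. Kumar, P. Pal, and S. Fauve, Europhys. Lett. {\bf 74}, 1020 (2006).
\bibitem{mannattil} M. Mannattil, A. Pandey, M. K. Verma, and S. Chakraborty, arXiv:1711.01510.
\bibitem{bkz} F. H. Busse, M. Kropp, and M. Zaks, Physica D {\bf 61}, 94 (1992).
\bibitem{nguyen} H. K. Nguyen and A. J. Homburg, Nonlinearity {\bf 18}, 155 (2005).
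\bibitem{vakulenko} S. Vakulenko, arXiv:1901.01254.
\bibitem{cadiot} M. Cadiot, arXiv:2612.09214.
\bibitem{haragus} M. Haragus and G. Iooss, \emph{Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems} (Springer, London, 2011), Chap.~2.
\bibitem{meanflow} A. Zippelius and E. D. Siggia, Phys. Fluids {\bf 26}, 2905 (1983); F. H. Busse and E. W. Bolton, J. Fluid Mech. {\bf 146}, 115 (1984).
\bibitem{entry} P. De Maesschalck and S. Schecter, arXiv:1511.01815; T.-H. Hsu and S. Ruan, arXiv:1910.06318.
\bibitem{hughes} D. W. Hughes and M. R. E. Proctor, Nonlinearity {\bf 3}, 127 (1990).
\bibitem{fenichel} N. Fenichel, J. Differential Equations {\bf 31}, 53 (1979).
\bibitem{covering} P. Zgliczy\'nski and M. Gidea, J. Differential Equations {\bf 202}, 32 (2004).
\end{thebibliography}

\end{document}
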